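\documentclass[prb,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\header}[1]{\vspace{4pt}\noindent{\bf #1 --}}

\begin{document}
\title{Non-invertible symmetry constraints on many-body localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fusion category symmetries of a quantum chain are compatible with many-body localization (MBL). We prove that a statistically homogeneous Hamiltonian without accidental degeneracies can have area-law eigenstates at infinite temperature if and only if the category is group-theoretical, that is, obtained by gauging from an ordinary, possibly anomalous, finite group. For every other category the eigenstate entanglement diverges at any disorder strength, even if the symmetry is allowed to break spontaneously. No l-bit structure is assumed, and we show that arbitrarily weak symmetric randomness removes all accidental degeneracies. The proof rests on a constraint that holds with or without localization: the anyons that acquire string order in eigenstates lie in the representation category of a finite group. It follows that generic golden chains have no eigenstate string order at all, that $SU(2)_k$ chains can be localized only for $k=1,2,4$, and that localizability is not determined by the fusion rules. An anyon whose chain can be localized is never universal under braiding.
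\end{abstract}
\maketitle

The symmetry of a many-body system limits the phases that it can have. In one dimension, finite internal symmetries are described by fusion categories, which cover ordinary groups and their anomalies, dualities of Kramers-Wannier type, and the topological symmetries of anyon chains~\cite{Feiguin,TW,Lootens}. The resulting constraints on ground states are well understood. Gapped phases correspond to module categories, or equivalently to maximal condensates of anyons in the Drinfeld center~\cite{TW,Bhardwaj,EJ}. Every fusion category admits at least one such phase, since the symmetry can always be broken spontaneously.

Many-body localization (MBL)~\cite{BAA,Gornyi} raises the same question for a whole spectrum, because the excited states of an MBL system obey an area law and can carry the orders of gapped ground states~\cite{BN,Huse13}. Here symmetry is more restrictive. Potter and Vasseur~\cite{PV} argued that a complete set of local conserved quantities, or l-bits~\cite{SPA,HNO}, cannot coexist with an unbroken non-Abelian group or with non-Abelian anyons. Their argument starts from l-bits that are dressed versions of strictly local operators, derives an extensive degeneracy, and appeals to its instability. For finite groups it leaves open localization with broken symmetry, which was later found numerically~\cite{Prakash,Friedman}. Anyon chains and $SU(2)$ chains have been studied by strong-disorder renormalization and resonance counting~\cite{QCG,Ware,Protopopov}. More recently, eigenstate order has been examined for the non-invertible symmetry $\Rep(D_8)$~\cite{LiMitra}, and group symmetries have been classified within the l-bit picture~\cite{Wang}. To our knowledge, no criterion is known that decides whether a general fusion category has any localized phase.

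In this paper we prove such a criterion. A chain can have area-law eigenstates without accidental degeneracy precisely when its fusion category is \emph{group-theoretical}. The obstruction requires no l-bits, and it excludes symmetry-breaking phases along with symmetric ones. Thus, in contrast to ground states, breaking the symmetry is in general no remedy. The converse is an explicit construction of l-bits for every group-theoretical chain. Along the way we obtain a Mermin-Wagner-type restriction on eigenstate order that applies also to critical and thermal regimes.

\section{Many-body localization and categorical symmetries}

\subsection{Chains with categorical symmetry}

Let $\cC$ be a unitary fusion category, with simple objects (charges) $a$ of quantum dimension $d_a$, and let $D=\sum_a d_a^2$. Each site carries an object $X$, and the symmetric operators in an interval $I$ are
\begin{equation}
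A_I=\End(X^{\otimes I}).
\end{equation}
They generate a C$^*$-algebra $A$. We write $A_{\le x}$ for the part supported on sites $\le x$. For an on-site group $K$ one has $\cC=\Rep(K)$, and for an anyon chain $\cC$ consists of the anyon charges. For a symmetry realized by matrix product operators, $\cC$ is Morita equivalent to the symmetry category~\cite{Lootens,EJ}. Our criterion is Morita invariant, so it can be applied to either one.

After grouping sites, we may assume that $X$ contains each simple object $a$ at least $d_a$ times. Indeed, if the microscopic sites carry an object $Y$, the category generated by $Y$ is graded by a cyclic group. We take $\cC$ to be its degree-zero part and $X$ a large power of $Y$ of degree zero. Translations refer to the enlarged sites, so dimerization is allowed.

The categorical trace $\Tr$ gives weight $d_a\ge1$ to a minimal projection of charge $a$. The infinite-temperature state is $\tau=d_X^{-|I|}\Tr$ on $A_I$.

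We will use three standard facts.

(F1) The Drinfeld center $Z(\cC)$ consists of objects $z$ with unitary half-braidings $\sigma_{z,a}:z\otimes a\to a\otimes z$. It is modular, of dimension $D^2$, and we call its simple objects anyons. A fusion subcategory $\cE$ with symmetric braiding obeys $\sum_{z\in\cE}d_z^2\le D$. If moreover its twists are trivial, then $\cE\simeq\Rep(G)$ for a finite group $G$. Such an $\cE$ is called \emph{Tannakian}, and \emph{Lagrangian} if it saturates the bound~\cite{Mueger,Galindo,EGNO}.

(F2) Let $\cM$ be an indecomposable semisimple right $\cC$-module category. Its module endofunctors form a fusion category $\cC^*_\cM$ of dimension $D$, which describes the excitations of the gapped phase $\cM$. Each anyon gives a module endofunctor $m\mapsto m\otimes z$. Let $n_z$ be the multiplicity of the identity functor in it. Then $n_z\le d_z$ and
\begin{equation}
\sum_z n_zd_z=D,\qquad \sum_z n_z^2=\mathrm{rank}\,\cC^*_\cM .
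\label{eq:sum}
\end{equation}
These hold because $Z(\cC)\simeq Z(\cC^*_\cM)$, under which $\oplus_z n_z z$ is the induction of the unit, with underlying object $\oplus_\nu\,\nu\otimes\bar\nu$ summed over the simple objects of $\cC^*_\cM$~\cite{ENO,EGNO}.

(F3) For positive $y\in\End(b\otimes c)$, the partial trace over $c$ obeys the Pimsner-Popa inequality~\cite{LR}
\begin{equation}
y\le d_c\,\Tr_c(y)\otimes 1_c .
\label{eq:PP}
\end{equation}

The category $\cC$ is called group-theoretical if, for some $\cM$, all simple objects of $\cC^*_\cM$ have dimension one. Equivalently, $\cC$ arises from a possibly anomalous finite group by gauging a subgroup. All $d_a$ are then integers~\cite{ENO}.

\subsection{Conserved quantities and eigenstates}

We consider Hamiltonians $H=\sum_I h_I(\omega)$ with $h_I\in A_I$ and $\|h_I\|\le Ce^{-\kappa|I|}$, depending measurably on a point $\omega$ of a standard probability space $\Omega$. We call $H$ \emph{homogeneous} if translating it by one site amounts to an ergodic measure-preserving map of $\Omega$. This includes random, quasiperiodic and clean chains. The dynamics $\alpha_t$ on $A$ is the norm limit of the finite-chain dynamics, by the usual proof~\cite{BR}, which needs only that operators in disjoint intervals commute.

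To treat all disorder realizations at once, let $\hat A=L^\infty(\Omega)\,\bar\otimes\,A''$, with the weak closure taken in the representation defined by $\tau$. On $\hat A$ we include the disorder average in $\tau$, and write $\|O\|_2^2=\tau(O^*O)$. The translation $T$ acts on both factors. The conserved quantities form the $T$-invariant algebra
\begin{equation}
N=\{O\in\hat A:\ \alpha_t(O)=O\text{ for all }t\},
\end{equation}
and the infinite-time average is the orthogonal projection $E_N$ onto $N$.

We call $H$ \emph{nondegenerate} if $N$ is commutative. In a finite chain this condition says that the spectrum is simple in each sector of total charge. We show in Sec.~\ref{sec:general} that it is generic.

For nondegenerate $H$, elements of $N$ are functions on a probability space with measure $\mu$. Evaluating $E_N(O)$ at a point defines, for almost every point, a state $\psi(O)$ on $A$. We call these states the \emph{eigenstates}. They are obtained from $\tau$ by fixing the values of all conserved quantities. Their relation to eigenvectors of finite chains is also given in Sec.~\ref{sec:general}.

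Let $\rho_I\in A_I$ be defined by $\psi(O)=\Tr(\rho_IO)$. The entanglement entropy is $S_I=-\Tr\rho_I\log\rho_I$~\cite{BKP}, and the mean purity is
\begin{equation}
\cP(\ell)=\int d\mu\,\Tr\rho_I^2,\qquad |I|=\ell .
\end{equation}
Since $\Tr\rho_I^2\ge e^{-S_I}$, a bounded mean entropy keeps $\cP(\ell)$ away from zero. The only property of MBL that we will assume is this weak form of the area law, $\cP(\ell)\not\to0$. When it fails, $S_I$ diverges in probability.

\subsection{Local action of symmetry lines}
\label{sec:lines}

For $z,w\in Z(\cC)$, let $F_I(z,w)=\Hom_\cC(X^{\otimes I}\otimes z,\,X^{\otimes I}\otimes w)$. An element is extended by one site to the left as $1_X\otimes f$, and to the right as
\begin{equation}
f\mapsto(1\otimes\sigma_{w,X})(f\otimes 1_X)(1\otimes\sigma_{z,X}^*).
\label{eq:ext}
\end{equation}
These maps preserve products, adjoints and $\tau=d_X^{-|I|}\Tr$. We define $F(z,w)$, $F_{\le x}(z,w)$ and $\hat F(z,w)$ in the same way as $A$, $A_{\le x}$ and $\hat A$. Elements of $F(1,z)$ emit an anyon line $z$ from the chain. These spaces are the DHR bimodules of Ref.~\cite{Jones}.

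The maps $f\mapsto f\otimes1_w$ are compatible with Eq.~\eqref{eq:ext}. In particular $A$ acts on each $F(z,w)$ from both sides, and we omit the factors $1_z$ and $1_w$ for this action. By naturality of $\sigma$, $F_I$ commutes with $A_J$ when $I\cap J=\emptyset$. Morphisms of $Z(\cC)$ commute with all of $A$. For $f\in F_I(1,z)$ and $g\in F_J(1,w)$ put $f\times g=(f\otimes1_w)g$. Naturality also gives the exchange relation
\begin{equation}
g\times f=\sigma_{z,w}\,(f\times g)\quad\text{if $I$ is to the left of $J$.}
\label{eq:exch}
\end{equation}

We will need the following clustering property: \emph{for simple $z$, every $T$-invariant element of $\hat F(z,z)$ is a constant multiple of the identity.}

To see this, take local $f,g\in F(z,z)$, with $f$ to the left of $g$ and $n$ sites between them. Tracing out sites from the left gives $\tau(gf)=\tau(g\,\cT_X^nf_0)$. Here $f_0\in\End_\cC(z)$ is the normalized partial trace of $f$, and
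\begin{equation}
\cT_a f_0=d_a^{-1}\Tr_a\!\big[\sigma_{z,a}(f_0\otimes1_a)\sigma_{z,a}^*\big].
\end{equation}
In the norm defined by the normalized trace, $\cT_a$ is an isometry followed by an orthogonal projection. The map $\cT_X$ is a convex combination of all the $\cT_a$ with positive weights, and $\cT_1$ is the identity. An eigenvector $f_0$ of $\cT_X$ with eigenvalue of modulus one is therefore fixed by every $\cT_a$, which forces $\sigma_{z,a}(f_0\otimes1)\sigma_{z,a}^*=1\otimes f_0$. So $f_0$ is an endomorphism of $z$ in $Z(\cC)$, hence a scalar. It follows that $\cT_X^nf_0$ tends to a scalar, and $\tau(gf)\to\tau(g)\tau(f)/d_z$. Translations thus tend weakly to zero on traceless elements. An invariant element must then lie in $L^\infty(\Omega)$, and it is constant by ergodicity.

\section{Constraints on eigenstate order}
\label{sec:order}

Let $z$ be an anyon and $f\in F(1,z)$ be local. Define
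\begin{equation}
\mathcal O_f(\psi)=\lim_{x\to-\infty}\ \sup_{g}\,|\psi(f^*g)|,
\end{equation}
where $g$ runs over local elements of $F_{\le x}(1,z)$ with $\|g\|\le1$. The operator $f^*g\in A$ is a long $z$ string with arbitrarily dressed ends. We say that $\psi$ has \emph{string order} for $z$ if $\mathcal O_f(\psi)>0$ for some $f$. For a group symmetry this covers both spin-glass order, when $z$ is a charge, and the string order of paramagnets and symmetry protected phases, when $z$ carries flux.

\header{Result I} \emph{Let $H$ be homogeneous and nondegenerate. There is a Tannakian subcategory $\cE\subset Z(\cC)$ such that almost every eigenstate has no string order for anyons outside $\cE$.}

\vspace{4pt}
Intuitively, the end of an ordered string can be dressed so that it changes no conserved quantity. Homogeneity then forces such dressed ends to fill all $d_z$ internal states of the anyon. They can also be moved along the chain at will, which makes the braiding trivial.

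More formally, let $Q$ be the commutant of $N$ in $\hat A$. Since $N\subset Q$, the commutant of $Q$ in $\hat A$ is the center $Q_0$ of $Q$. For any $z\in Z(\cC)$ define
\begin{equation}
K(z)=\{\xi\in\hat F(1,z):\ q\xi=\xi q\text{ for all }q\in Q\}.
\end{equation}
This space is $T$-invariant and closed under taking polar parts, and $\xi^*\xi'\in Q_0$ for $\xi,\xi'\in K(z)$. The use of such central vectors is modeled on the theory of maximal Abelian subalgebras in subfactors~\cite{JP}.

\header{String order implies $K(z)\neq0$} Suppose that $\mathcal O_f>\epsilon>0$ on a set of eigenstates of measure $\delta>0$. For each $x$, split this set into countably many measurable pieces, with indicator projections $p_j\in N$, such that $\mathrm{Re}\,\psi(f^*g_j)>\epsilon$ on piece $j$ for some local $g_j\in F_{\le x}(1,z)$ with $\|g_j\|\le1$. The map
\begin{equation}
V_x:\ O\mapsto\sum_j g_j\,O\,p_j
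\end{equation}
is a contraction from $L^2(\hat A)$ to $L^2(\hat F(1,z))$, because the $p_j$ are orthogonal. It commutes with right multiplication by $Q$. It also commutes with left multiplication by $L^\infty(\Omega)$ and by operators supported to the right of $x$. Moreover $\mathrm{Re}\,\tau(f^*V_x1)\ge\epsilon\delta$.

A weak limit point $V$ as $x\to-\infty$ therefore commutes with left multiplication by all of $\hat A$. The vector $\xi=V1$ is nonzero, and $q\xi=Vq=\xi q$ for $q\in Q$. Its polar part is a nonzero element of $K(z)$. Since $\mathcal O_f$ is continuous in $f$, countably many $f$ suffice. Hence almost no eigenstate has string order for any $z$ with $K(z)=0$.

\header{The dressed ends are complete} Let $P_z\in\hat F(z,z)$ be the join of the range projections of all elements of $K(z)$. It is $T$-invariant, so for simple $z$ clustering gives
\begin{equation}
P_z=0\quad\text{or}\quad P_z=1 .
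\label{eq:allornothing}
\end{equation}
Let $\cE$ consist of the objects with $P_z=1$. It is closed under direct sums and summands, since morphisms of $Z(\cC)$ commute with $Q$. It is closed under tensor products, since $\xi\times\eta\in K(z\otimes w)$ for $\xi\in K(z)$ and $\eta\in K(w)$, and the ranges of these products span when $P_z=P_w=1$. Closure under duals is then automatic~\cite{EGNO}. So $\cE$ is a fusion subcategory, and it contains every anyon with $K(z)\ne0$.

For $z\in\cE$, choose a maximal family of partial isometries $\xi_i\in K(z)$ with orthogonal ranges. It is countable, and
\begin{equation}
\sum_i\xi_i\xi_i^*=1 .
\label{eq:basis}
\end{equation}
Otherwise $(1-\sum_i\xi_i\xi_i^*)\xi$ would be nonzero for some $\xi\in K(z)$, and its polar part would enlarge the family.

\header{The braiding is trivial} For $z,w\in\cE$, $\xi\in K(z)$ and $\eta\in K(w)$, put
\begin{equation}
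\Delta(\xi,\eta)=\eta\times\xi-\sigma_{z,w}(\xi\times\eta).
\end{equation}
Since $\eta$ commutes with $Q_0$, we have $\Delta(\xi q,\eta)=\Delta(\xi,\eta)q$ for $q\in Q_0$. Approximating $\xi_i$ and $\eta$ in $\|\cdot\|_2$ by bounded local elements and using Eq.~\eqref{eq:exch}, we get $\|\Delta(T^x\xi_i,\eta)\|_2\to0$ as $x\to-\infty$. Now translate Eq.~\eqref{eq:basis} and expand
\begin{equation}
\xi=\sum_i(T^x\xi_i)\,q_{i,x},\qquad q_{i,x}=(T^x\xi_i)^*\xi\in Q_0 .
\end{equation}
The coefficients are bounded by $\|\xi\|$. The terms with $i>n$ have total 2-norm at most $\|\xi\|\,\|\sum_{i>n}\xi_i\xi_i^*\|_2$, uniformly in $x$. Taking $x\to-\infty$ and then $n\to\infty$ gives $\Delta(\xi,\eta)=0$.

Applying this twice, $\sigma_{w,z}\sigma_{z,w}$ fixes every $\xi\times\eta$. These products span, so $\sigma_{w,z}\sigma_{z,w}=1$. The twist $\theta_z$ of a simple $z\in\cE$ follows from Eq.~\eqref{eq:basis} and $\xi_i^*\xi_j=0$ for $i\neq j$:
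\begin{align}
\theta_zd_z=\Tr\sigma_{z,z}&=\sum_{i,j}\tau\big[(\xi_i\times\xi_j)^*(\xi_j\times\xi_i)\big]\nonumber\\
&=\sum_i\tau\big[(\xi_i^*\xi_i)^2\big]=\sum_i\tau(\xi_i\xi_i^*)=d_z .
\end{align}
Thus $\theta_z=1$, and $\cE$ is Tannakian by (F1). This proves Result I.

\section{MBL and non-invertible symmetry}
\label{sec:area}

A state with little entanglement resembles a gapped ground state, and so should condense a maximal set of anyons. By Result I, this set must lie in a Tannakian subcategory. For most fusion categories the two requirements conflict.

\header{Result II} \emph{Let $H$ be homogeneous and nondegenerate, and suppose that $\cP(\ell)\not\to0$. Then $\cE$ is Lagrangian and $\cC$ is group-theoretical.}

\vspace{4pt}
The two conclusions are known to be related algebraically~\cite{DGNO}. The passage from bounded entanglement to a condensate parallels the split property of spin chains~\cite{Matsui} and operator-algebraic treatments of gapped phases~\cite{EJ,MYL,Landau}. We have no gap here, and we do not know that the eigenstates are pure, so we give a direct proof.

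By Fatou's lemma, a set of eigenstates of positive measure has $\limsup_\ell\Tr\rho_{[1-\ell,0]}^2>0$. Fix one of them, $\psi$, that has no string order outside $\cE$. Choose $\epsilon>0$ and intervals $I_k=[1-\ell_k,0]$, with $\ell_k\to\infty$, on which $\Tr\rho_{I_k}^2\ge\epsilon$.

For $a,b\in\cC$, let $W(a,b)$ be the bidual of the norm closure of $\bigcup_n\Hom(X^{\otimes n}\otimes a,X^{\otimes n}\otimes b)$, where sites are added on the left. These are the operators on the half-chain $x\le0$ with a charge attached to its end, weakly closed in all representations at once. In particular $W(1,1)=A_{\le0}^{**}$, on which $\psi$ is a normal state. The maps $f\mapsto f\otimes1_c$, the partial traces and Eq.~\eqref{eq:PP} extend to $W$ by weak continuity.

\header{A Schmidt state} Minimal projections have trace at least one, so $0\le\rho_{I_k}\le1$. For $O\in A_{I_k}$,
\begin{equation}
\|O\rho_{I_k}\|^2\le\Tr(O\rho_{I_k}^2O^*)\le\psi(O^*O).
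\end{equation}
Let $\rho\in W(1,1)$ be a weak limit point of the $\rho_{I_k}$. Then $\psi(\rho)\ge\epsilon$. By lower semicontinuity of the norm, $\|O\rho\|^2\le\psi(O^*O)$ for local $O$, and by Kaplansky's density theorem this extends to all $O\in W(1,1)$.

The spectral projection of $\rho$ for $[\epsilon/2,1]$ is nonzero. Every nonzero projection $q$ below it has $\psi(q)\ge\|q\rho\|^2\ge\epsilon^2/4$. It can therefore be split into only boundedly many pieces, so it dominates a minimal projection $p$ of $W(1,1)$ with $\psi(p)>0$.

\header{A module category} The projections in the algebras $W(a,a)$ are the objects of a right $\cC$-module category, in which the morphisms from $q$ to $q'$ are $q'W(a,a')q$. Let $q\le p\otimes1_c$ be a nonzero projection. Then $\Tr_c(q)\in pW(1,1)p=\mathbb{C}p$, and $\Tr_c(q)\ge p/d_c$ by Eq.~\eqref{eq:PP}. Since $\Tr_c(p\otimes1_c)=d_c\,p$, the projection $p\otimes1_c$ is a sum of at most $d_c^2$ minimal ones.

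Let $\cM$ consist of all projections equivalent to a subprojection of some $p\otimes1_c$. It is a semisimple module category with finitely many classes of simple objects. It is indecomposable because the simple object $p$ generates it.

Let $\pi_a\in W(a,a)$ be the join of the projections that belong to $\cM$. It is central, and it is an orthogonal sum of objects of $\cM$. We claim that
\begin{equation}
\pi_a=\pi_1\otimes1_a .
\label{eq:pi}
\end{equation}
The inequality $\ge$ holds because $\cM$ is closed under tensoring. Conversely, let $q\in W(a,a)$ belong to $\cM$. Its partial trace is $R^*(q\otimes1_{\bar a})R$, with $R:1\to a\otimes\bar a$ the coevaluation. The support of this operator is equivalent to a subprojection of $q\otimes1_{\bar a}$, so it lies below $\pi_1$. Equation~\eqref{eq:PP} then gives $q\le\pi_1\otimes1_a$.

\header{Condensed anyons have string order} Suppose that $n_z>0$ for this $\cM$. Then there is a nonzero natural family $\eta_m:m\to m\otimes z$ with
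\begin{equation}
\eta_{m\otimes c}=(1\otimes\sigma_{z,c})(\eta_m\otimes1_c).
\label{eq:eta}
\end{equation}
It is determined by $\eta_p$. We normalize $\eta_p$ to be an isometry, and then every $\eta_m$ is one.

Write $\pi_a=\sum_jq_j$ with orthogonal $q_j\in\cM$, and set $t_a=\sum_j\eta_{q_j}\in W(a,a\otimes z)$. The terms have orthogonal initial and final projections, so the sum converges and $t_a^*t_a=\pi_a$. Naturality gives $t_aq=\eta_q$ for every $q\in\cM$ in $W(a,a)$, so $t_a$ does not depend on the choice of the $q_j$. For $y\in W(a,a)$, the product $yq$ is a morphism from $q$ to its range projection, which is again in $\cM$. Naturality therefore also gives $t_ay=(y\otimes1_z)t_a$.

By Eqs.~\eqref{eq:pi} and \eqref{eq:eta}, $t_a=(1\otimes\sigma_{z,a})(t_1\otimes1_a)$. For $a=X^{\otimes k}$, this is the extension \eqref{eq:ext} of $t=t_1\in F_{\le0}(1,z)^{**}$ over the sites $1,\dots,k$. Hence $t$ commutes with $A_{\le k}$ for every $k$, and so with $A$.

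We next show that $t\in F_{\le x}(1,z)^{**}$ for all $x$. Suppose that this holds for some $x$, and let $e$ project site $x$ onto one copy of the unit object. Then $ete=t'e$ for some $t'\in F_{\le x-1}(1,z)^{**}$. Because $X$ contains every simple object, $e$ has full central support in $A_{[x,x+1]}$. So there are finitely many $u_i\in A_{[x,x+1]}$ with $\sum_iu_ieu_i^*=1$. They commute with both $t$ and $t'$, and therefore
\begin{equation}
t=\sum_iu_i\,ete\,u_i^*=\sum_iu_i\,t'e\,u_i^*=t' .
\end{equation}
The claim follows by induction.

Finally, $\psi(t^*t)\ge\psi(p)>0$, so $\psi(f^*t)\neq0$ for some local $f\in F(1,z)$. For each $x$, $t$ is a weak limit of local contractions in $F_{\le x}(1,z)$. Thus $\mathcal O_f(\psi)\ge|\psi(f^*t)|>0$. By our choice of $\psi$, this means that $z\in\cE$.

\header{Counting} Combining this with (F1) and (F2),
\begin{equation}
D=\sum_zn_zd_z\le\sum_{z\in\cE}d_z^2\le D .
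\end{equation}
So $\cE$ is Lagrangian, and $n_z=d_z$ for all $z\in\cE$. By Eq.~\eqref{eq:sum}, $\cC^*_\cM$ has $D$ simple objects. Their squared dimensions sum to $D$, so each has dimension one. This proves Result II.

The last step has a direct physical reading: all excitations of the phase defined by an area-law eigenstate have quantum dimension one. For an unbroken on-site group $K$ the excitations form $\Rep(K)$, and this is the condition of Ref.~\cite{PV} that $K$ be Abelian.

\section{General symmetry principles}
\label{sec:general}

Result II has a converse, and together they give a complete criterion, illustrated in Table~\ref{tab}.

\header{Result III} \emph{For any $\cC$ and $X$ as above, the following are equivalent.}

(a) \emph{$\cC$ is group-theoretical.}

(b) \emph{There is a homogeneous nondegenerate Hamiltonian whose conserved quantities are generated by a complete set of commuting local projectors, and whose eigenstates have bounded mean entropy.}

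(c) \emph{There is a homogeneous nondegenerate Hamiltonian with $\cP(\ell)\not\to0$.}

\vspace{4pt}
Here (b)$\Rightarrow$(c) is Jensen's inequality, (c)$\Rightarrow$(a) is Result II, and (a)$\Rightarrow$(b) is the construction of Appendix~\ref{app:lbits}.

\begin{table*}
\begin{tabular}{lll}
\toprule
Category $\cC$ & Examples & Area-law eigenstates\\
\midrule
Group-theoretical & Finite groups with any anomaly, $\Rep(D_8)$, $SU(2)_2$ and $SU(2)_4$ chains & Possible\\
Other, all $d_a\in\Z$ & Duality of $\Z_3\times\Z_3$ with diagonal pairing, Hopf algebras of Ref.~\cite{Nikshych} & Impossible\\
Some $d_a\notin\Z$ & Golden chain, $SU(2)_k$ with $k\ne1,2,4$, Ising anyons with vacancies & Impossible\\
\bottomrule
\end{tabular}
\caption{{\bf Localizability of chains with categorical symmetry.} The last column refers to homogeneous nondegenerate Hamiltonians at infinite temperature, with any pattern of spontaneous symmetry breaking allowed.}
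\label{tab}
\end{table*}

Some condition like nondegeneracy is necessary, since any chain can be cut into decoupled dimers. However, such degeneracies never survive generic perturbations. Let $H_0$ be any homogeneous Hamiltonian, for instance a nearest-neighbor one with arbitrarily strong disorder. Let $v_1,v_2,\dots$ be Hermitian local operators that span $\bigcup_nA_{[1,n]}$, and set
\begin{equation}
H=H_0+\sum_{x,k}w_k\,\lambda_{x,k}\,T^x(v_k).
\label{eq:generic}
\end{equation}
The $\lambda_{x,k}$ are bounded, identically distributed and without atoms, and they are independent of one another and of $H_0$. The weights $w_k>0$ may be as small, and may decay as fast, as we like. We prove in Appendix~\ref{app:generic} that this $H$ is nondegenerate.

The conclusion can then be stated entirely in terms of finite chains. Keep the terms of $H$ inside $\Lambda=[-L,L]$. An eigenbasis is a resolution of the identity into minimal projections $p_i\in A_\Lambda$ that commute with $H_\Lambda$. It defines states $\psi_i(O)=\tau(p_iO)/\tau(p_i)$ with infinite-temperature weights $\tau(p_i)$. Let $\cP_L(\ell)$ be their weighted purity on $I=[1,\ell]$, maximized over eigenbases and averaged over disorder.

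\header{Result IV} \emph{If $\cC$ is not group-theoretical, then for every Hamiltonian of the form \eqref{eq:generic},}
\begin{equation}
\lim_{\ell\to\infty}\ \limsup_{L\to\infty}\ \cP_L(\ell)=0 .
\end{equation}

To prove this, take a $\tau$-orthonormal basis $\{O\}$ of $A_I$. Any state has $\Tr\rho_I^2=d_X^{-\ell}\sum_O|\psi(O)|^2$. The map $O\mapsto\sum_ip_iOp_i$ is a contraction in $\|\cdot\|_2$ and is unchanged by time evolution. Hence, for any $t>0$,
\begin{equation}
\sum_i\tau(p_i)|\psi_i(O)|^2\le\Big\|\frac1t\int_0^t\!dt'\,\alpha^\Lambda_{t'}(O)\Big\|_2^2 .
\end{equation}
Average over disorder, and let $L\to\infty$ and then $t\to\infty$. The right side tends to $\|E_N(O)\|_2^2=\int d\mu\,|\psi(O)|^2$. So $\limsup_L\cP_L(\ell)\le\cP(\ell)$, which tends to zero by Result II.

No rate of divergence can be attached to Result II. In Appendix~\ref{app:slow} we construct, for every $\cC$, homogeneous nondegenerate Hamiltonians whose eigenstate entropy grows as slowly as we please.

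\section{Consequences for non-equilibrium topological phases}

In this section, ``localizable'' refers to the equivalent conditions of Result III.

\subsection{Localization of anyons}

For a chain of spin-$\frac12$ anyons of $SU(2)_k$, the category $\cC$ consists of the integer spins. For $k\ge2$, spin $1$ has dimension $4\cos^2[\pi/(k+2)]-1$, which is an integer only for $k=2$ and $k=4$. In those cases $\cC$ is $\Rep(\Z_2)$ and $\Rep(S_3)$, and for $k=1$ it is trivial. So the chain is localizable exactly for $k=1,2,4$.

Starting from the dimerized limit, Ref.~\cite{PV} obtained the condition that all fusion channels of two neighboring anyons have dimension one. This condition is sufficient for localizability, but it is not necessary. At $k=4$ one channel has dimension two, and the localized phases are the symmetry-breaking phases of a Potts chain, in agreement with Refs.~\cite{Prakash,Friedman}.

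For the golden chain~\cite{Feiguin}, Result I gives more. The nontrivial anyons of $Z(\cC)$ have dimension $\varphi$ or $\varphi^2$, with $\varphi$ the golden ratio, so $\cE$ is trivial. Almost every eigenstate of any homogeneous nondegenerate golden chain therefore has no nontrivial string order, whatever the disorder and dimerization.

Even Ising anyons can fail to localize. A fully occupied chain has $\cC=\Rep(\Z_2)$ and is localizable. If sites may also be vacant, $\cC$ is the whole Ising category, which contains the dimension $\sqrt2$, and the chain is not localizable.

\subsection{Dualities and on-site symmetries}

Integer dimensions are not enough. Self-duality under gauging an Abelian group $\Gamma$ is described by a Tambara-Yamagami category, specified by a nondegenerate symmetric bicharacter $\beta$ and a sign. It is group-theoretical if and only if $\Gamma$ has a subgroup equal to its own orthogonal complement under $\beta$~\cite{GNN}. Take $\Gamma=\Z_n\times\Z_n$ with $n$ prime, and
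\begin{equation}
\beta(u,v)=e^{2\pi i(u_1v_1+u_2v_2)/n}.
\end{equation}
Such a subgroup exists when $u_1^2+u_2^2\equiv0 \pmod n$ has a nonzero solution. The corresponding anyon chain is thus localizable exactly for $n=2$ and $n\equiv1\pmod4$. If the pairing is replaced by $u_1v_2+u_2v_1$, the fusion rules are unchanged and the chain is localizable for every $n$. Localizability therefore depends on the $F$-symbols, and cannot be read off from the fusion rules.

Nor does the obstruction require an anomaly or a constrained Hilbert space. There are semisimple Hopf algebras, the smallest of dimension $36$, whose representation categories are not group-theoretical~\cite{Nikshych}. These examples are unitary~\cite{GHR}. They act on-site on an ordinary spin chain~\cite{EJ} and admit a symmetric gapped product ground state. Yet by Result III they have no localized phase, with or without symmetry breaking.

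\subsection{Localization and braiding universality}

Let $\chi$ be an anyon in a unitary braided fusion category, and suppose that the chain of $\chi$'s is localizable. The category generated by $\chi$ is then a cyclic extension of a group-theoretical category, so it is weakly group-theoretical~\cite{ENO2}. Green and Nikshych proved that all braid group representations of a weakly group-theoretical braided category have finite image~\cite{GN}. Braiding $\chi$'s thus generates only finitely many gates on any fixed number of anyons. The incompatibility between MBL and universal braiding, argued in Ref.~\cite{PV} for dimerized chains, holds for every homogeneous nondegenerate Hamiltonian.

\section{Discussion and generalizations}

We have shown that a fusion category symmetry is compatible with localized eigenstates exactly when it is an ordinary finite group up to gauging. The mechanism is Eq.~\eqref{eq:allornothing}: in a homogeneous chain with commuting conserved quantities, an anyon condenses with all of its internal states or with none. The proofs of Results I and II use only that $N$ is commutative and translation invariant. They apply equally when $N$ is generated by a covariant family of commuting l-bits with arbitrary tails, or is the commutative algebra of conserved quantities of a Floquet circuit.

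Several questions remain open. We have proved nondegeneracy when every symmetric local coupling has a random component, however small. We have not proved it for ensembles of strictly finite range, such as the nearest-neighbor golden chain, where it remains a hypothesis. The Hamiltonians of Result III(b) are exactly solvable, and their stability under perturbations is the general problem of the existence of MBL~\cite{Imbrie,Huveneers}, which we do not address. Our results do not decide whether a non-localizable chain thermalizes or forms a quantum critical glass~\cite{QCG,Ware}. Finally, continuous and antiunitary symmetries, and dimensions above one, lie outside our setting.

\appendix

\section{Absence of accidental degeneracy}
\label{app:generic}

We use an infinite-volume form of the familiar fact that a degeneracy which persists under a perturbation cannot be split at first order. In this appendix $\tau$ refers to a single disorder realization. Suppose that $H$ contains a term $\lambda h$ with $h$ local, where $\lambda$ has no atoms and is independent of all other couplings. We claim that, almost surely,
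\begin{equation}
\tau\big(h\,[O,O']\big)=0\quad\text{for all conserved }O,O' .
\label{eq:HF}
\end{equation}

Fix the other couplings. On $L^2(A,\tau)$ the dynamics has a self-adjoint generator $\mathcal L_\lambda=\mathcal L_0+\lambda V$, where $V=[h,\cdot\,]$ is bounded~\cite{BR}. Let $E_\lambda$ project onto its kernel. For $u\in\ker\mathcal L_\lambda$ and $u'\in\ker\mathcal L_{\lambda'}$,
\begin{equation}
0=\langle\mathcal L_{\lambda'}u',u\rangle-\langle u',\mathcal L_\lambda u\rangle=(\lambda'-\lambda)\langle u',Vu\rangle .
\end{equation}
So $E_{\lambda'}VE_\lambda=0$ whenever $\lambda'\ne\lambda$.

The projections on a separable Hilbert space form a separable metrizable space in the strong topology. Hence, for all but countably many $\lambda$, $E_\lambda$ is a strong limit of projections $E_{\lambda'}$ with $\lambda'\neq\lambda$. Indeed, each exceptional $\lambda$ is the only parameter mapped into some member of a countable base. For all other $\lambda$ we get $E_\lambda VE_\lambda=0$, which is Eq.~\eqref{eq:HF}. The projection $E_\lambda$ is a limit of time averages, so it is measurable in all couplings, and Fubini's theorem proves the claim.

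For the Hamiltonian \eqref{eq:generic}, Eq.~\eqref{eq:HF} holds almost surely for all $h=T^x(v_k)$ at once. These operators span a dense subspace of $A$, so $[O,O']=0$ and $N$ is commutative.

\section{Explicit constructions}

\subsection{L-bits for group-theoretical chains}
\label{app:lbits}

If $\cC$ is group-theoretical, it contains a connected separable algebra $B$ whose simple bimodules are all invertible under $\otimes_B$, and hence have dimension $d_B$~\cite{EGNO}. We may take $B$ to be a Q-system~\cite{GHR}, so that adjoints of bimodule maps are bimodule maps. A connected algebra contains each $a$ at most $d_a$ times, so we can write $X=B\oplus X'$. Call a site \emph{marked} if it is in the summand $B$. Under $\tau$, sites are marked independently with probability $r=d_B/d_X$.

A segment between consecutive marked sites $x$ and $x+k+1$ carries the $B$-$B$ bimodule $B\otimes X'^{\otimes k}\otimes B$. Decompose it into simple bimodules, with orthogonal projections $\Pi_{x,k,j}\in A_{[x,x+k+1]}$. Two distinct projections with overlapping supports have product zero, unless they share just a marked end site. In that case they commute, because they act on different factors of
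\begin{equation}
BYBY'B\cong(BYB)\otimes_B(BY'B),
\end{equation}
where tensor signs are omitted. The same identity shows that a product $\Pi$ of projections for consecutive segments has as its range a relative tensor product of invertible bimodules. This is again a simple bimodule, so $\Tr\Pi=d_B$.

Let $N_0\subset A''$ be the commutative algebra generated by the $\Pi_{x,k,j}$. Given $O\in A_I$, consider all products $\Pi$ that run from the last marked site left of $I$ to the first marked site right of $I$. They sum to the identity. Each $\Pi O\Pi$ is a bimodule endomorphism of a simple bimodule, hence a multiple of $\Pi$. The projection of $O$ onto the commutant of $N_0$ thus lies in $N_0$. So $N_0$ is maximal commutative, which is the meaning of completeness. The l-bit at $x$ is the label of the segment that starts there, if any, and its range has an exponential tail.

Now take
\begin{equation}
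H=\sum_{x,k,j}e^{-k}\lambda_{x,k,j}\,\Pi_{x,k,j},
\end{equation}
with independent $\lambda$'s uniform in $[-1,1]$. Every $\Pi_{x,k,j}$ is conserved. For conserved $O$, Eq.~\eqref{eq:HF} with $h=\Pi_{x,k,j}$ and $O'=[h,O]^*$ gives $[h,O]=0$. So the conserved algebra is almost surely $N_0$, and $H$ is nondegenerate.

Suppose that the first and last marked sites of $I$ are at distances $u$ and $u'$ from its ends. Then $\rho_I$ is supported on a projection of trace $d_B\,d_X^{u+u'}$. If $I$ has no marked site, then $S_I\le|I|\log d_X$. The distance from an end of $I$ to the next marked site is geometrically distributed, with mean below $1/r$. Therefore, for every $I$,
\begin{equation}
\int d\mu\,S_I\le\log d_B+\frac2r\log d_X .
\end{equation}

\subsection{Arbitrarily slow growth of entanglement}
\label{app:slow}

Let $\cC$ be arbitrary. Choose integers $1=\ell_0<\ell_1<\cdots$, each dividing the next, and nested partitions of the chain into blocks of length $\ell_j$ with uniformly random offsets. This ensemble is ergodic. Fix decompositions of $X$, and of all products of two simple objects, into simple objects. In each block, fuse the charges of its sub-blocks one at a time from left to right.

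The resulting fusion trees define commuting local projections, which are minimal in the algebra of each block. Every interval almost surely lies in some block, so these projections generate a maximal commutative algebra. As above, this is the conserved algebra of their sum with independent random coefficients that decay exponentially with the range.

In an eigenstate, a run of consecutive sub-blocks of one block is attached to the rest of the tree by at most two lines $a$ and $b$. Its reduced state is thus supported on an image of $\bar a\otimes b$, which has trace at most $d_{\max}^2$, where $d_{\max}=\max_ad_a$. An interval of length at most $\ell_j$, with $j\ge1$, is a union of at most $2j$ such runs. Its state is supported on the product of the corresponding projections, so
\begin{equation}
S_I\le4j\log d_{\max}\qquad\text{for }|I|\le\ell_j .
\end{equation}
The $\ell_j$ may grow as fast as we like, so this bound grows arbitrarily slowly with $|I|$.

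\end{document}
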